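\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pc}{\mathcal{P}_c(\R^d)}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Theorem 1 (quantitative form)}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Hypothesis}

\title{\LARGE\bf An elementary proof of the mean-field limit\\ for collective dynamics with time-varying weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pouradier Duteil's mean-field limit for agents with time-varying weights, including the well-posedness of the limit equation. Any weak solution is compared directly with any particle solution by means of one explicit test function, a maximum of exponential peaks centered at the particles. Existence, uniqueness and convergence all follow from this comparison. In the Wasserstein distances, the initial empirical measures need not be supported in a common ball. In the Bounded Lipschitz distance, an example shows that some control of their tails is needed when the interaction function is unbounded.
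\end{abstract}

\section*{Introduction}

A large group of interacting agents can be described by one differential equation per agent, or by one partial differential equation for their distribution. The mean-field limit justifies passing from the first description to the second. In the classical approach of Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}, one observes that the empirical measure of the agents solves the macroscopic equation, and one proves that solutions depend continuously on their initial data.

In the opinion model of McQuade, Piccoli and Pouradier Duteil \cite{MPP}, each agent has a position $x_i\in\R^d$ and also a weight of influence $m_i>0$, and both evolve. We consider the version studied in \cite{PD}:
\begin{equation}\label{eq:micro}
\dot x_i=\frac1M\sum_{j=1}^N m_j\,\phi(x_j-x_i),\qquad
\dot m_i=\frac{m_i}{M^q}\sum_{j_1,\dots,j_q=1}^N m_{j_1}\cdots m_{j_q}\,S(x_i,x_{j_1},\dots,x_{j_q}),
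\end{equation}
where $M=\sum_i m_i(0)$. Here $\phi$ is Lipschitz, and $S$ is bounded, Lipschitz and skew-symmetric in two of its arguments. The expected limit of $\mu^N_t=\frac1M\sum_i m_i(t)\delta_{x_i(t)}$ is the solution to
\begin{equation}\label{eq:macro}
\partial_t\mu_t+\nabla\cdot(V[\mu_t]\,\mu_t)=A[\mu_t]\,\mu_t,
\end{equation}
whose velocity and growth rate are
\[
V[\mu](x)=\int\phi(y-x)\,d\mu(y),\qquad
A[\mu](x)=\int S(x,y_1,\dots,y_q)\,d\mu(y_1)\cdots d\mu(y_q).
\]

In \cite{PD}, Pouradier Duteil proved well-posedness and convergence through an operator-splitting scheme, analyzed with the generalized Wasserstein distances of \cite{PR}. Ayi and Pouradier Duteil \cite{APD} obtained a weaker form of the convergence from the graph limit, for initial data that discretize a given profile. Later works treat singular kernels \cite{BCJ,BCH} and non-exchangeable systems \cite{GR}, under different assumptions. The method closest to ours is the duality argument of Gwiazda, Lorenz and Marciniak-Czochra \cite{GLM} for structured populations (see also \cite{DGMS}), in which the test function is a solution to the adjoint equation, constructed along characteristics.

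Our observation is that the adjoint equation does not have to be solved. When one of the two measures is empirical, a sufficient subsolution can be written down from the particles themselves:
\[
f(s,x)=\max_{1\le i\le N}\;c_i(s)\,e^{-K(s)|x-x_i(s)|}.
\]
The heights $c_i$ compensate for the variation of the weights, and the decreasing slope $K$ absorbs the Lipschitz constants of $V$ and $A$. As a result, the only differential equation that we solve is \eqref{eq:micro}. The proof uses no time discretization, no characteristic flow, no fixed point in a space of measures and no uniqueness theorem for linear transport equations. The formula for $\log f$ is modeled on McShane's Lipschitz extension \cite{McS}, and the construction of solutions as limits of empirical measures is classical (see \cite{Neu}). To our knowledge, the use of this test function for \eqref{eq:macro} is new.

Denoting by $W_p$ the Wasserstein distances and by $\rho$ the Bounded Lipschitz distance, we prove the following.

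\begin{theorem}\label{th:main}
Assume Hypotheses \ref{hyp:phi} and \ref{hyp:S} below. Let $T>0$ and let $\mu_0$ be a compactly supported probability measure. Then \eqref{eq:macro} has a unique weak solution $\mu$ on $[0,T]$ starting from $\mu_0$. For each $N\in\N^*$, let $\mu^N$ be the empirical measure of a solution to \eqref{eq:micro} with positive initial weights.
\begin{enumerate}[(i)]
\item For every $p\in[1,\infty)$, if $W_p(\mu_0^N,\mu_0)\to0$, then $\sup_{t\le T}W_p(\mu^N_t,\mu_t)\to0$.
\item If $\rho(\mu_0^N,\mu_0)\to0$, then $\sup_{t\le T}\rho(\mu^N_t,\mu_t)\to0$, provided that $\phi$ is bounded or that
\begin{equation}\label{eq:tailcond}
\int(|x|-R)_+\,d\mu^N_0(x)\to0\quad\text{for some }R>0.
\end{equation}
\end{enumerate}
\end{theorem}

The statement in \cite{PD} has no proviso in (ii), but its proof uses, for all the distances, that the $\mu^N_0$ are supported in a common ball. That assumption implies \eqref{eq:tailcond}. We remove it entirely in (i), and we show that (ii) is false if the proviso is simply deleted.

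Sections \ref{sec:micro} and \ref{sec:dist} collect elementary facts on the particles and on the distances. Section \ref{sec:macro} contains the comparison estimate and the well-posedness of \eqref{eq:macro}. Section \ref{sec:conv} concludes the proof and gives the counterexample.

\section{Microscopic Model}\label{sec:micro}

We fix $T>0$ and $q\in\N$. The assumptions are those of \cite{PD}, written with a single constant $L\geq1$.

\begin{hyp}\label{hyp:phi}
The function $\phi:\R^d\to\R^d$ is $L$-Lipschitz, and $|\phi(0)|\le L$.
\end{hyp}

\begin{hyp}\label{hyp:S}
The function $S:(\R^d)^{q+1}\to\R$ satisfies $|S|\le L$ and is $L$-Lipschitz in each argument. There are two arguments whose exchange turns $S$ into $-S$.
\end{hyp}

Replacing $m_i$ by $m_i/M$, we assume from now on that $M=1$. With $\nu_t=\sum_i m_i(t)\delta_{x_i(t)}$, system \eqref{eq:micro} becomes
\begin{equation}\label{eq:micro2}
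\dot x_i=V[\nu_t](x_i),\qquad \dot m_i=A[\nu_t](x_i)\,m_i.
\end{equation}
When the initial weights are positive, we call $\nu$ a \emph{particle solution}. Let $B_R$ be the closed ball of radius $R$ centered at $0$. For $R\geq 1$, $p\in[1,\infty)$ and a probability measure $\sigma$, we set
\[
\tau_p(\sigma,R):=\Big(\int(|x|-R)_+^p\,d\sigma(x)\Big)^{1/p},\qquad R_T:=e^{4LT}(1+2R).
\]
The tail $\tau_p(\sigma,R)$ vanishes exactly when $\supp(\sigma)\subset B_R$.

\begin{prop}\label{prop:micro}
For any initial positions, and any positive initial weights of sum $1$, system \eqref{eq:micro} has a unique solution on $[0,T]$. Each $\nu_t$ is a probability measure, and for $0\le s\le t\le T$,
\begin{equation}\label{eq:apriori}
0<m_i(t)\le e^{LT}m_i(s),\qquad \tau_p(\nu_t,R_T)\le 2e^{5LT}\,\tau_p(\nu_0,R).
\end{equation}
In particular, if $\supp(\nu_0)\subset B_R$, then $\supp(\nu_t)\subset B_{R_T}$.
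\end{prop}

\begin{proof}
The right-hand side of \eqref{eq:micro} is locally Lipschitz, so there is a unique maximal solution. By \eqref{eq:micro2}, the weights stay positive. Their sum has derivative $\int S\,d\nu_t^{\otimes(q+1)}$, which is zero by skew-symmetry. Hence $\nu_t$ is a probability measure and $|\dot m_i|\le Lm_i$, which gives the bound on the weights.

Let $b=\sum_jm_j|x_j|$. Then $|\dot x_i|\le L(1+|x_i|+b)$, and therefore $\dot b\le L(1+3b)$ almost everywhere. Thus $y_i=1+|x_i|+b$ satisfies $\dot y_i\le4Ly_i$, so that
\[
|x_i(t)|\le e^{4LT}\big(1+|x_i(0)|+b(0)\big).
\]
This rules out blow-up on $[0,T]$. Since $b(0)\le R+\tau_p(\nu_0,R)$, it also yields
\[
(|x_i(t)|-R_T)_+\le e^{4LT}\big((|x_i(0)|-R)_++\tau_p(\nu_0,R)\big).
\]
We conclude by taking the $\ell^p$ norm with weights $m_i(t)\le e^{LT}m_i(0)$.
\end{proof}

\section{Notations and distances}\label{sec:dist}

Let $\Pc$ be the set of compactly supported probability measures. For $\mu,\nu\in\Pc$, $W_p(\mu,\nu)^p$ is the infimum of $\int|x-y|^p\,d\pi$ over the couplings $\pi$ of $\mu$ and $\nu$, and
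\[
\rho(\mu,\nu):=\sup\Big\{\int h\,d(\nu-\mu)\;;\;\|h\|_\infty\le1,\ \Lip(h)\le1\Big\}.
\]
We use two standard facts \cite{Dud,Vil}. By the Kantorovich--Rubinstein duality, $W_1$ is given by the same supremum without the constraint $\|h\|_\infty\le1$; in particular $\rho\le W_1\le W_p$. Moreover, the probability measures on a closed ball form a compact metric space for $\rho$, in which the finitely supported ones are dense.

\begin{lemma}\label{lem:dist}
Let $\mu,\nu\in\Pc$ with $\supp(\mu)\subset B_R$, $R\ge1$. Then
\[
\tau_p(\nu,R)\le W_p(\mu,\nu)\le 2R\,\rho(\mu,\nu)^{1/p}+\tau_p(\nu,R).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $(|y|-R)_+\le|x-y|$ for $x\in B_R$. For the second, let $P$ be the projection onto $B_R$ and let $\tilde\nu$ be the image of $\nu$ under $P$, so that $W_p(\tilde\nu,\nu)\le\tau_p(\nu,R)$. If $\Lip(h)\le1$ and $h(0)=0$, then $h\circ P$ is $1$-Lipschitz and bounded by $R$, and so
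$\int h\,d(\tilde\nu-\mu)=\int h\circ P\,d(\nu-\mu)\le R\rho(\mu,\nu)$.
Hence $W_p(\mu,\tilde\nu)^p\le(2R)^{p-1}W_1(\mu,\tilde\nu)\le(2R)^p\rho(\mu,\nu)$, and the triangle inequality concludes.
\end{proof}

\section{Macroscopic Model}\label{sec:macro}

\begin{definition}\label{def:weak}
A weak solution to \eqref{eq:macro} is a $\rho$-continuous curve $\mu:[0,T]\to\Pc$, with supports in a common ball, such that for all $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:weak}
\frac{d}{dt}\int f\,d\mu_t=\int\big(V[\mu_t]\cdot\nabla f+A[\mu_t]f\big)\,d\mu_t.
\end{equation}
\end{definition}

The existence of a common ball is in fact automatic, as we check in Appendix \ref{app}. The goal of this section is the following result.

\begin{theorem}\label{th:wp}
Let $R\ge1$ and let $\mu_0\in\Pc$ be supported in $B_R$. There is a unique weak solution to \eqref{eq:macro} starting from $\mu_0$, and it is supported in $B_{R_T}$ on $[0,T]$.
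\end{theorem}

\subsection{Properties of the model}

For $\mu,\nu\in\Pc$, let
$\Delta(\mu,\nu):=\|V[\mu]-V[\nu]\|_\infty+\|A[\mu]-A[\nu]\|_\infty$.

\begin{lemma}\label{lem:fields}
The functions $V[\mu]$ and $A[\mu]$ are $L$-Lipschitz. If $\supp(\mu)\subset B_R$ with $R\ge1$, then
\[
\Delta(\mu,\nu)\le(q+2R)L\,\rho(\mu,\nu)+L\,\tau_1(\nu,R).
\]
If $\phi$ is bounded, we also have $\Delta(\mu,\nu)\le(qL+L+\|\phi\|_\infty)\,\rho(\mu,\nu)$.
\end{lemma}

\begin{proof}
The Lipschitz bounds are inherited from $\phi$ and $S$. Replacing $\mu$ by $\nu$ in one of the $q$ integrations at a time gives $\|A[\mu]-A[\nu]\|_\infty\le qL\rho(\mu,\nu)$. Testing $\mu-\nu$ against $y\mapsto u\cdot\phi(y-x)$, for unit vectors $u$, bounds $\|V[\mu]-V[\nu]\|_\infty$ by $LW_1(\mu,\nu)$, and by $(L+\|\phi\|_\infty)\rho(\mu,\nu)$ if $\phi$ is bounded. It remains to apply Lemma \ref{lem:dist} with $p=1$.
\end{proof}

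We record two consequences of the chain rule. First, \emph{particle solutions are weak solutions}: this is seen by differentiating $\sum_im_if(x_i)$ and using \eqref{eq:micro2}. Second, if $\mu$ is a weak solution and $F(s,x)$ is of class $C^1$ and smooth in $x$, then
\begin{equation}\label{eq:weak2}
\frac{d}{ds}\int F(s,\cdot)\,d\mu_s=\int\big(DF+A[\mu_s]F\big)\,d\mu_s,\qquad\text{where } D:=\partial_s+V[\mu_s]\cdot\nabla.
\end{equation}
Indeed, we may cut off $F$ outside a ball containing the supports. By \eqref{eq:weak} and Lemma \ref{lem:fields}, the map $(r,s)\mapsto\int F(r,\cdot)\,d\mu_s$ has continuous partial derivatives, and we differentiate it along $r=s$.

\subsection{Comparison with particle solutions}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Let $\mu$ be a weak solution and let $\nu$ be a particle solution. With $C_0:=3e^{3LT}$, we have for all $t\in[0,T]$
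\[
\rho(\mu_t,\nu_t)\le C_0\Big(\rho(\mu_0,\nu_0)+\int_0^t\Delta(\mu_s,\nu_s)\,ds\Big).
\]
\end{prop}

\begin{proof}
Fix $t$ and a $1$-Lipschitz function $g:\R^d\to[1,3]$. Since $\mu_t$ and $\nu_t$ have the same mass, $\rho(\mu_t,\nu_t)$ is the supremum of $\int g\,d(\nu_t-\mu_t)$ over such $g$. For $s\in[0,t]$, write $\Delta_s=\Delta(\mu_s,\nu_s)$ and define
\[
f(s,x):=\max_i\,c_i(s)\,e^{-K(s)|x-x_i(s)|},\qquad
c_i(s):=g(x_i(t))\,\frac{m_i(t)}{m_i(s)},\qquad K(s):=e^{2L(t-s)}.
\]
By \eqref{eq:apriori}, $Kc_i\le C_0$. Hence $Kf\le C_0$, and $f(0,\cdot)$ is $C_0$-Lipschitz and bounded by $C_0$.

At time $0$, we have $m_i(0)f(0,x_i(0))\ge m_i(t)g(x_i(t))$. At time $t$, we have $f(t,\cdot)\le g$, because $g\ge1$ gives $g(y)\le g(x)(1+|x-y|)\le g(x)e^{|x-y|}$. Therefore
\begin{equation}\label{eq:ends}
\int g\,d\nu_t\le\int f(0,\cdot)\,d\nu_0,\qquad \int g\,d\mu_t\ge\int f(t,\cdot)\,d\mu_t.
\end{equation}
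We claim that
\begin{equation}\label{eq:claim}
\int f(t,\cdot)\,d\mu_t\ge\int f(0,\cdot)\,d\mu_0-C_0\int_0^t\Delta_s\,ds.
\end{equation}
Together, \eqref{eq:ends} and \eqref{eq:claim} prove the proposition, since they give
\[
\int g\,d(\nu_t-\mu_t)\le\int f(0,\cdot)\,d(\nu_0-\mu_0)+C_0\int_0^t\Delta_s\,ds\le C_0\,\rho(\mu_0,\nu_0)+C_0\int_0^t\Delta_s\,ds.
\]

To prove \eqref{eq:claim}, we round off the norm and the maximum. For $k\in\N^*$, set
\[
\langle z\rangle:=\sqrt{|z|^2+k^{-2}},\qquad w_i:=c_i\,e^{-K\langle x-x_i\rangle},\qquad F_k:=\Big(\sum_iw_i^k\Big)^{1/k}.
\]
Then $e^{-K/k}f\le F_k\le N^{1/k}f$, so $F_k\to f$ uniformly. Using \eqref{eq:micro2}, $\dot K=-2LK$, $K\geq1$ and the Lipschitz bounds of Lemma \ref{lem:fields}, we compute
\begin{align*}
D\log w_i+A[\mu_s](x)
&=2LK\langle x-x_i\rangle+\big(A[\mu_s](x)-A[\nu_s](x_i)\big)
-K\frac{x-x_i}{\langle x-x_i\rangle}\cdot\big(V[\mu_s](x)-V[\nu_s](x_i)\big)\\
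&\ge 2LK\langle x-x_i\rangle-K\big(2L|x-x_i|+\Delta_s\big)\;\ge\;-K\Delta_s.
\end{align*}
Now $D\log F_k=\sum_i(w_i/F_k)^k\,D\log w_i$ is a convex combination of the $D\log w_i$, so it satisfies the same inequality. Multiplying by $F_k$, we get
\[
DF_k+A[\mu_s]F_k\ge-K\Delta_sF_k\ge-N^{1/k}C_0\,\Delta_s.
\]
Inserting this in \eqref{eq:weak2}, integrating over $[0,t]$ and letting $k\to\infty$ gives \eqref{eq:claim}.
\end{proof}

\begin{corollary}\label{cor:stab}
Let $R\ge1$, let $\mu$ be a weak solution supported in $B_{R_T}$, and let $\nu$ be any particle solution. There is a constant $C$ depending only on $q,L,T,R$ such that
\begin{equation}\label{eq:stab}
\sup_{t\le T}\rho(\mu_t,\nu_t)\le C\big(\rho(\mu_0,\nu_0)+\tau_1(\nu_0,R)\big).
\end{equation}
If $\phi$ is bounded, the term $\tau_1$ can be omitted, with $C$ depending only on $q,L,T,\|\phi\|_\infty$.
\end{corollary}

\begin{proof}
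By Lemma \ref{lem:fields} and \eqref{eq:apriori}, $\Delta(\mu_s,\nu_s)\le(q+2R_T)L\,\rho(\mu_s,\nu_s)+2Le^{5LT}\tau_1(\nu_0,R)$. We insert this in Proposition \ref{prop:key} and apply Gronwall's lemma. For bounded $\phi$, we use the last bound of Lemma \ref{lem:fields} instead.
\end{proof}

\subsection{Existence and uniqueness of the solution}

\begin{proof}[Proof of Theorem \ref{th:wp}]
Choose finitely supported probability measures $\nu_0^n$ on $B_R$ with $\rho(\nu^n_0,\mu_0)\to0$. The corresponding particle solutions $\nu^n$ are weak solutions supported in $B_{R_T}$, so \eqref{eq:stab} gives
\[
\sup_{t\le T}\rho(\nu^n_t,\nu^l_t)\le C\rho(\nu^n_0,\nu^l_0).
\]
Thus $\nu^n$ converges, uniformly in time, to a continuous curve $\mu$ of probability measures on $B_{R_T}$ starting from $\mu_0$. By Lemma \ref{lem:fields}, $V[\nu^n_t]\to V[\mu_t]$ and $A[\nu^n_t]\to A[\mu_t]$ uniformly in $(t,x)$. We can therefore pass to the limit in the time-integrated form of \eqref{eq:weak}, and $\mu$ is a weak solution.

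Let $\mu'$ be any weak solution starting from $\mu_0$. Applying \eqref{eq:stab} to $\mu'$ and $\nu^n$, with a radius large enough to contain the supports of $\mu'$, we find that $\nu^n_t\to\mu'_t$. Hence $\mu'=\mu$.
\end{proof}

\section{Convergence to the macroscopic model}\label{sec:conv}

\subsection{Convergence}

We now complete the proof of Theorem \ref{th:main}, with explicit rates.

\begin{maintheorem}
Let $R\geq1$ with $\supp(\mu_0)\subset B_R$, and let $\mu$ be the weak solution starting from $\mu_0$. There is a constant $C$ depending only on $q,L,T,R$ such that for every particle solution $\mu^N$, all $t\in[0,T]$ and all $p\in[1,\infty)$,
\begin{align}
\rho(\mu^N_t,\mu_t)&\le C\big(\rho(\mu^N_0,\mu_0)+\tau_1(\mu^N_0,R)\big),\label{eq:rate1}\\
W_p(\mu^N_t,\mu_t)&\le 2R_T\big(2C\,W_1(\mu^N_0,\mu_0)\big)^{1/p}+2e^{5LT}\,W_p(\mu^N_0,\mu_0).\label{eq:rate2}
\end{align}
If $\phi$ is bounded, \eqref{eq:rate1} holds without $\tau_1$, with a constant that may depend on $\|\phi\|_\infty$.
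\end{maintheorem}

\begin{proof}
By Theorem \ref{th:wp}, $\mu$ is supported in $B_{R_T}$, so the statements on $\rho$ are Corollary \ref{cor:stab}. By Lemma \ref{lem:dist} and \eqref{eq:apriori},
\[
W_p(\mu^N_t,\mu_t)\le2R_T\,\rho(\mu^N_t,\mu_t)^{1/p}+2e^{5LT}\tau_p(\mu^N_0,R).
\]
By the first inequality of Lemma \ref{lem:dist}, $\tau_p(\mu^N_0,R)\le W_p(\mu^N_0,\mu_0)$, and the right-hand side of \eqref{eq:rate1} is at most $2CW_1(\mu_0^N,\mu_0)$. This proves \eqref{eq:rate2}.
\end{proof}

Since $W_1\le W_p$, \eqref{eq:rate2} implies Theorem \ref{th:main}(i). Condition \eqref{eq:tailcond} is preserved when $R$ increases, so \eqref{eq:rate1} and its version for bounded $\phi$ imply Theorem \ref{th:main}(ii).

\subsection{The role of the tail condition}

Take $d=1$, $\phi(x)=x$, $S=0$ and $\mu_0=\delta_0$, so that $\mu_t=\delta_0$ for all $t$. Give each of the $N$ agents the weight $1/N$, and place one of them at the point $N$ and the others at $0$. Then $\rho(\mu^N_0,\mu_0)\le2/N$. The barycenter is conserved and equal to $1$, so $\dot x_i=1-x_i$, and $N-1$ agents are located at $1-e^{-t}$ at time $t$. Consequently
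\[
\lim_{N\to\infty}\rho(\mu^N_t,\mu_t)=1-e^{-t}>0\qquad\text{for all }t>0.
\]
The proviso in Theorem \ref{th:main}(ii) therefore cannot be deleted.

\appendix
\section{Appendix: boundedness of the supports}\label{app}

Definition \ref{def:weak} asks for a common ball, as the estimates of \cite{PD} implicitly do. We show that nothing is lost, so that uniqueness holds in the whole class $C([0,T],\Pc)$. Let $\mu:[0,T]\to\Pc$ be $\rho$-continuous and satisfy \eqref{eq:weak}. Let $r(t)$ be the least $R\ge1$ with $\supp(\mu_t)\subset B_R$, and write $\Gamma(R)=e^{4LT}(1+2R)$. If $r$ is bounded between two times $s$ and $t$, in either order, then
\begin{equation}\label{eq:radius}
r(t)\le\Gamma(r(s)).
\end{equation}
This follows from Theorem \ref{th:wp}, applied to $(\phi,S)$ if $s<t$, and to $(-\phi,-S)$ in reversed time if $s>t$.

Let $Z$ be the closed set of times near which $r$ is unbounded, and suppose that $Z\neq\emptyset$. The sets $\{r\le n\}$ are closed. By Baire's theorem, there are an integer $n$ and a relatively open interval $I$ meeting $Z$ such that $r\le n$ on $Z\cap I$. Given $t\in I\setminus Z$, choose $s\in Z\cap I$ with no point of $Z$ strictly between $s$ and $t$. For each $s'$ strictly between them, $r$ is bounded between $t$ and $s'$ by compactness, so $r(s')\le\Gamma(r(t))$. Hence $r$ is bounded between $s$ and $t$, and \eqref{eq:radius} gives $r(t)\le\Gamma(n)$. Thus $r$ is bounded on $I$, which contradicts $Z\cap I\ne\emptyset$. So $Z$ is empty, and $r$ is bounded on $[0,T]$.

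\end{document}
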